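\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Matter wave packets without spreading in weak periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study theoretically how far a weak, time dependent periodic potential can suppress the spreading of a matter wave packet, and show that it can stop it for all times. A train of Bragg pulses, with durations and detunings selected by the golden mean rotation, cancels the dispersion to all orders on a whole interval of momenta and loses no atoms. The result is exact for the linear Schr\"odinger equation in the continuum. It uses no single band, effective mass or rotating wave approximation. A finite train stores a packet and releases it, with an error that tends to zero along a sequence of growing storage times. An infinite train gives a flat band under a drive with two frequencies. The lattice depth is proportional to the width of the momentum interval, and we prove that this scaling is optimal for such a band.
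\end{abstract}

\section{Introduction}

A periodic potential changes the dispersion of matter waves, and moving the potential allows the sign of the effective mass to be reversed \cite{Eiermann}. Anker {\em et al.} \cite{Anker} made this reversal continuous and periodic. They observed slowly spreading wave packets, whose long time evolution is linear, and explained them with a model restricted to the lowest band. The question remains whether dispersion management can remove the spreading altogether.

For a static lattice it cannot, since there are no flat bands \cite{Thomas} and the motion is ballistic \cite{Asch}. In driven lattices dynamic localization is exact for nearest neighbor hopping \cite{Dunlap} and, with discontinuous forces, for an arbitrary single band \cite{Dignam}. These results neglect transitions to other bands and hold only approximately in an optical lattice \cite{Eckardt}. For the forced Dirac equation, which describes two coupled bands, the decay of the amplitude has been slowed to $t^{-1/5}$ \cite{Kraisler} and recently to $t^{-1/10}$ \cite{BSS}, by cancelling finitely many orders of dispersion at one momentum. Other non-spreading packets need a potential or drive that breaks the translation symmetry \cite{Buchleitner,Huang}, or a nonlinearity \cite{Goussev}.

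In this work we construct a smooth potential $V(x,t)$, periodic in $x$, in which the spreading stops. In the units introduced below, $|V|\le5\eps$, and every incoming packet with momenta $|p|\le\eps/2$ has an rms width
\[
\Delta x(t)\le\Delta x_{\rm in}+C/\eps\qquad\text{for all }t\ge0 .
\]
Here $\eps$ is any sufficiently small number and $C$ is an absolute constant. All bands are included, and $V$ is sinusoidal up to corrections of order $\eps^2$. To our knowledge this is the first example of a normalizable wave packet that stays localized forever under the linear Schr\"odinger equation in a bounded, spatially periodic potential.

Several ingredients are known. A single pulse is the lump chain of the Kadomtsev--Petviashvili equation \cite{Zaitsev,Lester}, a continuum version of the transparent hyperbolic secant pulse \cite{Rosen,McCall}. We superpose pulses by the pole method of \cite{Dubrovin} and exchange poles as in \cite{Deift}. Solitons distributed on a semicircle occur in the theory of soliton gases \cite{El}. What is new is a distribution of pulses that cancels the dispersion exactly, and bounds that are uniform in the number of pulses.

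Section \ref{concept} defines a flat band for a time dependent lattice. In section \ref{setup} we construct the pulse train, and in section \ref{reciprocal} we compute its effect in momentum space. Section \ref{results} contains the three main theorems, and section \ref{conclusion} discusses their scope.

\section{Dispersion and flat band concept}\label{concept}

We consider noninteracting atoms in a waveguide with a lattice along its axis, so that the transverse motion separates. With $G$ the reciprocal lattice vector, we measure lengths in $1/G$, energies in $\hbar^2G^2/2m=4E_{rec}$ and times in $\hbar/4E_{rec}$. Then
\begin{equation}\label{SE}
i\partial_t\psi=-\partial_x^2\psi+V(x,t)\psi,\qquad V(x+2\pi,t)=V(x,t)\in\mathbb R .
\end{equation}

We say that $V$ has a {\em flat band of radius $\eps$} on a time interval if, for some real $v$, Eq.~(\ref{SE}) has solutions
\begin{equation}\label{flat}
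\Psi(x,t,p)=e^{ip(x-vt)}u(x,t,p)
\end{equation}
with the following properties. The function $u$ is continuous, $2\pi$-periodic in $x$ and analytic in $|p|<\eps$. On every smaller disc it is bounded uniformly in $x$ and $t$. For real $p$ the mean of $|u|^2$ over a lattice period is one. The dispersion relation is then exactly $vp$, which is flat in the frame moving with velocity $v$.

Let $\eps<1$, let $A\in H^1(\mathbb R)$ be normalized and supported in $I=[-\eps/2,\eps/2]$, and form the packet
\begin{equation}\label{packet}
\psi(x,t)=(2\pi)^{-1/2}\int_I A(p)\Psi(x,t,p)\,dp .
\end{equation}
We write $\psi_{\rm free}$ for the free packet with the same $A$, and $x_0$ and $\Delta x_{\rm in}$ for its mean position and rms width at $t=0$. Suppose that $|u|\le C_0$ for $|p|\le3\eps/4$. Cauchy's estimate gives $|\partial_pu|\le4C_0/\eps$ on $I$. One integration by parts and Parseval's identity for Bloch waves then give $\|\psi\|=1$ and
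\begin{equation}\label{width}
\Delta x(t)\le\|(x-x_0-vt)\psi\|\le\Delta x_{\rm in}+4C_0/\eps .
\end{equation}
Since $\Delta x_{\rm in}\ge\pi/\eps$ by Wirtinger's inequality, the width never exceeds a fixed multiple of $\Delta x_{\rm in}$. For smooth $A$, further integrations by parts give $|\psi|\le C_{k,A,\eps}(1+|x-vt|)^{-k}$ for every $k$, uniformly in time.

Our building block is labelled by a complex number $z$ with $\eta=\mathrm{Im}\,z>0$:
\[
V=-2\partial_x^2\log\big[\cosh2\eta t-g\cos(x-(1+2\,\mathrm{Re}\,z)t)\big],\qquad g=\frac{2\eta}{\sqrt{1+4\eta^2}} .
\]
As a special case of section \ref{setup}, this pulse returns every plane wave to its initial momentum $p$ and multiplies it by the phase factor
\begin{equation}\label{S}
S(p)=\frac{(p-\bar z)(p-z-1)}{(p-z)(p-\bar z-1)} .
\end{equation}
A finite product of such factors is rational and cannot cancel the free phase $e^{-ip^2t}$. We will see that a continuous distribution of $z$ on a semicircle above $I$ can. The price is that pulses near the ends of the semicircle are arbitrarily long and overlap many others, so they must be superposed exactly.

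\section{Setup of the pulse train}\label{setup}

From now on $0<\eps\le\eps_0$, with $\eps_0$ a sufficiently small absolute constant. Constants $C$ and $O(\cdot)$ are independent of $\eps$, of time and of the set of pulses.

{\em Pulse parameters}: Put $Q(w)=\pi(8w-w^2)/32$ and $T(w)=-\eps/(1-\eps w)$. The map $T$ sends the disc $|w|\le2$ into itself with $|T'|\le2\eps^2$. With $T^r$ its $r$th iterate, the series
\[
F(w)=\sum_{r\ge0}(-1)^r\big[Q(T^rw)-Q(T^r0)\big]=\sum_{k\ge1}\frac{f_k}{k}w^k
\]
therefore converges on this disc. It has real coefficients, $F-Q=O(\eps^2)$, and
\begin{equation}\label{func}
F(w)+F(Tw)-F(T0)=Q(w).
\end{equation}
Define a density on $-1\le\xi\le1$ by
\begin{equation}\label{nu}
\nu(\xi)=\frac{2}{\pi Z}\sum_{k\ge1}f_k\frac{\sin k\varphi}{\sin\varphi},\qquad\xi=\cos\varphi,
\end{equation}
where $Z$ normalizes its integral to one. The $f_k$ differ from the corresponding coefficients of $Q$ by $O(\eps^2k2^{-k})$. The quotient $\sin k\varphi/\sin\varphi$ is a Chebyshev polynomial in $\xi$, and each of its derivatives is bounded by a power of $k$. Hence $Z=1+O(\eps^2)$, and $\nu=\frac12-\frac\xi4+O(\eps^2)$ together with its derivatives. In particular $\frac15\le\nu\le1$. Let $X:[0,1]\to[-1,1]$ be the inverse of the distribution function of $\nu$. It is smooth and $1\le X'\le5$.

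Fix $\theta\in\mathbb R$ and let $\gamma=(\sqrt5-1)/2$. Pulse number $j$ has the parameters
\begin{gather*}
\theta_j=(\theta+j\gamma)\bmod1,\qquad \xi_j=\cos\varphi_j=X(\theta_j),\qquad s_j=\sin\varphi_j\ge0,\\
z_j=\eps e^{i\varphi_j},\qquad\eta_j=\eps s_j,\qquad t_j=jL,\qquad L=\frac{\pi}{16Z\eps^2}.
\end{gather*}
We write $g_j$ and $S_j$ for $g$ and $S$ at $z=z_j$. A pulse with $\theta_j=0$ is omitted, and then $S_j=1$. The distance $\|k\gamma\|$ of $k\gamma$ from the integers is at least $1/(3|k|)$ for $k\ne0$, so
\begin{equation}\label{sep}
|\xi_j-\xi_l|\ge\frac1{3|j-l|}\qquad(j\ne l).
\end{equation}

{\em Exact superposition}: Let $J$ be a finite set of pulses. Each $j\in J$ is declared either {\em pending}, with $(a_j,b_j)=(z_j,z_j+1)$, or {\em completed}, with $(a_j,b_j)=(z_j+1,z_j)$. We seek
\[
\Phi=e^{i(px-p^2t)}M,\qquad M=1+\sum_{j\in J}\Big[\frac{\alpha_j(x,t)}{p-a_j}+\frac{\beta_j(x,t)}{p-\bar b_j}\Big],
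\]
such that, for given nonzero constants $\kappa_j$,
\begin{equation}\label{res}
\Res_{p=a_j}\Phi=\kappa_j\Phi|_{p=b_j},\qquad\Res_{p=\bar b_j}\Phi=-\bar\kappa_j\Phi|_{p=\bar a_j}.
\end{equation}
These conditions form the linear system
\begin{equation}\label{sys}
\alpha_j=c_jM(b_j),\qquad\beta_j=-c_j^*M(\bar a_j),\qquad c_j=\kappa_je^{i(b_j-a_j)x-i(b_j^2-a_j^2)t}.
\end{equation}
Here $c_j^*$ equals $\bar c_j$ for real $x,t$ and is continued analytically. The system is $2\pi$-periodic in $x$. Wherever it is invertible, $\Phi$ solves Eq.~(\ref{SE}) with
\begin{equation}\label{V}
V=2i\,\partial_x\sum_j(\alpha_j+\beta_j).
\end{equation}
Indeed, $(i\partial_t+\partial_x^2-V)\Phi$ also satisfies (\ref{res}). It equals $e^{i(px-p^2t)}$ times a rational function of $p$ with the same poles, which vanishes at infinity by (\ref{V}). Its residues solve the homogeneous system and thus vanish.

The potential is real. By (\ref{sys}), the residues of $M(p)\overline{M(\bar p)}$ at $a_j$ and $b_j$ cancel, and so do those at $\bar a_j$ and $\bar b_j$. The sum of all residues is $2\,\mathrm{Re}\sum_j(\alpha_j+\beta_j)$, which is therefore zero.

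Now suppose that pulse $l$ is pending. Then $\Phi/S_l$ has the poles appropriate to a completed pulse $l$. It satisfies (\ref{res}) with the new constants
\begin{equation}\label{switch}
\kappa_l\to\frac{\Res_{z_l+1}(1/S_l)}{\kappa_l\,(1/S_l)'(z_l)}=-\frac{g_l^2}{\kappa_l},\qquad\kappa_j\to\kappa_j\chi_{jl}^{\pm1}\quad(j\ne l),
\end{equation}
where
\[
\chi_{jl}=\frac{S_l(z_j+1)}{S_l(z_j)}=\Big(\frac{z_j-z_l}{z_j-\bar z_l}\Big)^2\frac{1-(z_j-\bar z_l)^2}{1-(z_j-z_l)^2}.
\]
Here and below the upper sign refers to pending $j$. The second condition in (\ref{res}) transforms in the same way because $\overline{S_l(\bar p)}=1/S_l(p)$. This exchange is reversible and does not change $V$.

At time $t$ we declare $j$ pending if $t_j\ge t$ and completed otherwise, and we choose
\begin{equation}\label{c}
c_j=\pm g_j\,e^{\pm i[x-(2z_j+1)(t-t_j)]}\prod_{l}\chi_{jl}^{-1}.
\end{equation}
The product runs over $l\in J$ with $t\le t_l<t_j$ for pending $j$, and with $t_j<t_l<t$ for completed $j$. When $t$ passes $t_l$, these coefficients change exactly by (\ref{switch}). Thus $V$ continues analytically through $t_l$, and $\Phi$ continues as $S_l$ times the new $\Phi$.

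\begin{lemma}\label{L1}
The system (\ref{sys}), (\ref{c}) is invertible for all real $x,t$. The potential is real analytic and
\begin{equation}\label{shape}
V=-4\eta_n\sech\big(2\eta_n(t-t_n)\big)\cos\big(x-(1+2\eps\xi_n)(t-t_n)\big)+O(\eps^2),
\end{equation}
where $n$ is an integer nearest to $t/L$, and the first term is absent if $n\notin J$. In particular $|V|\le5\eps$. For $|p|<\eps$,
\begin{equation}\label{Mbound}
|M-1|\le\frac{C\eps}{\eps-|p|}\big(1+\mathrm{dist}(t/L,J)\big)^{-1/4}.
\end{equation}
If $J=\{0,1,2,\dots\}$ or $J=\mathbb Z$, the functions $V$ and $M$ of $J\cap[-N,N]$ converge as $N\to\infty$, uniformly in $\theta$ and locally uniformly in the other variables. The limits obey the same bounds, and $\Phi$ solves Eq.~(\ref{SE}).
\end{lemma}

\begin{proof}
Let $\Lambda=\eps L$. It is of order $1/\eps$, and we may assume $\Lambda\ge40$. At a fixed real time $t$ define
\[
\tau_j=\frac{|t-t_j|}{L},\quad\omega_j=e^{-\Lambda s_j\tau_j},\quad d_j=(2\eta_j\omega_j)^{1/2},\quad y_j=\frac{\omega_j^{1/2}}{(1+\tau_j)^{1/4}} .
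\]

{\em Step 1: size of $c_j$.} Put $\rho_{jl}=|z_j-z_l|/|z_j-\bar z_l|$. With $\varphi_\pm=(\varphi_j\pm\varphi_l)/2$ we have
\[
\rho_{jl}=\frac{|\sin\varphi_-|}{\sin\varphi_+},\qquad|\xi_j-\xi_l|=2\sin\varphi_+|\sin\varphi_-|,\qquad\sin\varphi_+-|\sin\varphi_-|\le s_j .
\]
The inequality $\log(1/\rho)\le(1-\rho)/\sqrt\rho$ for $0<\rho\le1$ gives
\begin{equation}\label{rho}
\log(1/\rho_{jl})\le\sqrt2\,s_j\,|\xi_j-\xi_l|^{-1/2}.
\end{equation}
Also $|\chi_{jl}|\ge\rho_{jl}^2$, because $|z_j-\bar z_l\pm1|\ge|z_j-z_l\pm1|$. The indices in the product (\ref{c}) lie among $K\le\tau_j$ consecutive integers adjacent to $j$. By (\ref{sep}) the corresponding $\xi_l$ and $\xi_j$ are mutually at least $1/(3K)$ apart. Hence
\[
\sum_l|\xi_j-\xi_l|^{-1/2}\le2\sum_{k=1}^K(3K/k)^{1/2}\le4\sqrt3\,K ,
\]
and the product has modulus at most $e^{20s_j\tau_j}$. The exponential in (\ref{c}) has modulus $\omega_j^2$. Therefore $|c_j|\le d_j^2$ for real $x$.

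{\em Step 2: long pulses are sparse.} Consider the indices with $2^k\le1+\tau_j<2^{k+1}$. For $k=0$ there are at most two. For $k\ge1$ their $\xi_j$ are at least $2^{-k}/12$ apart. Number them $r=0,1,\dots$ inwards from the nearer end of $[-1,1]$. Then $s_j^2\ge1-|\xi_j|\ge r2^{-k}/12$ and $\tau_j\ge2^{k-1}$, so $(s_j\tau_j)^2\ge r/48$. The sum of $\omega_j^{1/2}$ over these indices is thus bounded independently of $k$. Summing over $k$,
\begin{equation}\label{tail}
\sum_{\tau_j\ge R}y_j\le C(1+R)^{-1/4}\qquad(R\ge0).
\end{equation}

{\em Step 3: overlaps are small.} We use $s_j\tau_j\omega_j^{1/4}\le4/\Lambda\le C\eps$. It gives
\begin{equation}\label{d}
d_j^2\le C\eps^2y_j\quad\text{if }\tau_j\ge\tfrac12,\qquad\text{and hence}\qquad\sum_jd_j^2\le C\eps .
\end{equation}
Let $l\ne j$ with $\tau_l\le\tau_j$. Then $\tau_j\ge\frac12$ and $|j-l|\le2\tau_j$. By (\ref{sep}) and (\ref{rho}), $\log\rho_{jl}^{-2}\le7s_j\tau_j^{1/2}\le10s_j\tau_j$, so $\rho_{jl}^{-2}\le\omega_j^{-1/4}$. Using $\rho^{-2}-1\le\rho^{-2}\log\rho^{-2}$ we obtain
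\begin{equation}\label{pair}
\frac{d_j^2d_l^2}{|z_j-z_l|^2}=\omega_j\omega_l(\rho_{jl}^{-2}-1)\le7\omega_l\,\omega_j^{3/4}s_j\tau_j^{1/2}\le C\eps\,y_jy_l .
\end{equation}

{\em Step 4: inversion.} Keep the weights and the pending or completed status fixed. Allow complex $x$ with $|\mathrm{Im}\,x|\le1$ and complex times within distance one of $t$. Then $h_j=c_j/d_j^2$ and $h_j^*=c_j^*/d_j^2$ are bounded by $C$. In the unknowns $U_j=(\alpha_j,\beta_j)/d_j$ the system reads $(D+E)U=W$, where $W_j=d_j(h_j,-h_j^*)$ and $D$ is block diagonal:
\[
D_j=\begin{pmatrix}1&ih_j\omega_j\\ ih_j^*\omega_j&1\end{pmatrix},\qquad\det D_j=1+\frac{c_jc_j^*}{4\eta_j^2}.
\]
We have $|\arg(c_jc_j^*)|\le4\eta_j$, so $|\det D_j|\ge1$ and $\|D^{-1}\|\le C$.

The diagonal blocks of $E$ come from the denominators $b_j-a_j=\pm1$ and their conjugates, and are $O(d_j^2)$. Every denominator that couples $j$ to $l\neq j$ is a difference of $z_j$ or $\bar z_j$ and $z_l$ or $\bar z_l$, shifted by $0$ or $\pm1$. Its modulus is at least $|z_j-z_l|$. By (\ref{tail}) and (\ref{pair}) the off-diagonal part of $E$ has Hilbert--Schmidt norm $O(\sqrt\eps)$. Hence $D+E$ has a uniformly bounded inverse, which is analytic in $x$ and $t$, and
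\[
\sum_j(|\alpha_j|+|\beta_j|)\le C\sum_jd_j^2 .
\]
All poles of $M$ have modulus at least $\eps$. Together with (\ref{tail}) and (\ref{d}) this proves (\ref{Mbound}).

{\em Step 5: shape of $V$.} By (\ref{d}), the components $j\ne n$ of $W$ have total norm $O(\eps)$. The same holds for $U=D^{-1}(W-EU)$, since $\|E\|$ and $\|U\|$ are $O(\sqrt\eps)$. It follows that $U_n=D_n^{-1}W_n+O(\eps^{3/2})$, and so
\[
\sum_j(\alpha_j+\beta_j)=\frac{c_n-c_n^*}{1+c_nc_n^*/4\eta_n^2}+O(\eps^2).
\]
For $j=n$ the product in (\ref{c}) is empty, and $g_n=2\eta_n(1+O(\eps^2))$. Cauchy's estimate in $x$ and (\ref{V}) now give (\ref{shape}).

{\em Step 6: infinite trains.} The coefficient $c_j$ involves only pulses between $t$ and $t_j$. For $|t|\le NL$ the system for $J\cap[-N,N]$ is therefore a truncation of the system for $J$. By (\ref{tail})--(\ref{pair}) the truncations of $W$ and $E$ converge in norm, uniformly in $\theta$, and hence so does $U$. The convergence holds in the complex neighborhoods of Step 4. Thus derivatives converge as well, and Eq.~(\ref{SE}) passes to the limit.
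\end{proof}

\section{Dynamics in reciprocal space}\label{reciprocal}

Each completed pulse contributes a factor $S_j(p)$. Let $w=p/\eps$ with $|w|<1$. Expanding the logarithm of (\ref{S}) gives $S_j(p)=S_j(0)e^{i\sigma(\theta_j,p)}$, where
\begin{equation}\label{sigma}
\sigma(\theta,p)=-2\sum_{k\ge1}\frac{\sin k\varphi}{k}\big[w^k+T(w)^k-T(0)^k\big],\qquad\cos\varphi=X(\theta).
\end{equation}
By (\ref{nu}) the average of $\sin k\varphi$ over $\theta$ is $f_k/Z$. The functional equation (\ref{func}) therefore yields
\begin{equation}\label{mean}
\int_0^1\sigma(\theta,p)\,d\theta=-\frac2ZQ(w)=L(p^2-vp),\qquad v=8\eps .
\end{equation}
On average, one pulse cancels exactly the dispersion of one interval $L$ and leaves a uniform displacement. It remains to bound the accumulated deviation from the average,
\[
B_n(p)=\sum_{j=0}^{n-1}\big[\sigma(\theta_j,p)-L(p^2-vp)\big].
\]
For $n<0$ we define $B_n$ as minus the sum over $n\le j<0$.

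\begin{lemma}\label{L2}
Let $\lambda<1$ and $|p|\le\lambda\eps$. Then $|B_n(p)|\le C_\lambda$ for all integers $n$. If $n$ is a Fibonacci number, then $|B_n(p)|\le C_\lambda n^{-1/2}\log(1+n)$.
\end{lemma}

\begin{proof}
By (\ref{sigma}), $\sigma$ equals $\sqrt{\theta(1-\theta)}$ times a smooth function of $\theta\in[0,1]$, with bounds depending only on $\lambda$. Thus $\sigma$ vanishes at both ends. At distance $\delta$ from the nearer end, $\partial_\theta\sigma=O(\delta^{-1/2})$ and $\partial_\theta^2\sigma=O(\delta^{-3/2})$. To estimate its $r$th Fourier coefficient, integrate by parts once, and once more on the region $\delta>1/(2|r|)$. The result is $O(|r|^{-3/2})$.

For $r\neq0$ the geometric sum of $e^{2\pi ir\theta_j}$ over $|n|$ consecutive indices has modulus at most
\[
\frac{\min(1,\pi|r|\,\|n\gamma\|)}{2\|r\gamma\|}.
\]
For $2^k\le r<2^{k+1}$ the points $r\gamma$ modulo one are at least $2^{-k}/6$ from each other and from zero. The sum of $1/\|r\gamma\|$ over this range is therefore at most $C(k+1)2^k$. By (\ref{mean}) the term $r=0$ is absent from $B_n$, and we find
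\[
|B_n|\le C_\lambda\sum_{k\ge0}(k+1)\,2^{-k/2}\min(1,2^k\|n\gamma\|).
\]
This proves the first claim. The second follows because $\|n\gamma\|\le1/n$ for Fibonacci numbers.
\end{proof}

\section{Results}\label{results}

We now apply the construction to two sequences of pulses and then show that a much weaker lattice cannot have the same flat band.

\subsection{Sequence I: capture and release}

\begin{theorem}\label{T1}
Let $0<\eps\le\eps_0$ and $1\le N\le\infty$, and let $V$ be the potential of the pulses $0\le j<N$. It is real analytic, satisfies $|V|\le5\eps$ and has the form (\ref{shape}). Let $A\in H^1(\mathbb R)$ be normalized and supported in $I$, and let $\psi$ be the solution of Eq.~(\ref{SE}) that approaches $\psi_{\rm free}$ in $L^2$ as $t\to-\infty$.

(a) With $C$ independent of $\eps$, $N$ and $A$,
\[
\Delta x(t)\le\|(x-x_0-8\eps t)\psi\|\le\Delta x_{\rm in}+C/\eps\qquad\text{for }0\le t\le NL .
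\]
For $N=\infty$ this holds for all $t\ge0$, and $V$ has a flat band of radius $\eps$ on $t\ge0$.

(b) For finite $N$ the outgoing momentum distribution is exactly $|A|^2$. If $N$ is a Fibonacci number, there is a real constant $\vartheta$ such that
\[
\lim_{t\to\infty}\big\|\psi(x,t)-e^{i\vartheta}\psi_{\rm free}(x-8\eps NL,\,t-NL)\big\|\le CN^{-1/2}\log(1+N).
\]
\end{theorem}

\begin{proof}
Define $\Psi$ as $\Phi$ times the factors $S_j$ of all completed pulses. By section \ref{setup} this is a smooth solution for all times. For $(n-1)L<t\le nL$ and $0\le n\le N$, Eq.~(\ref{mean}) brings it to the form (\ref{flat}) with
\begin{equation}\label{u}
u=\Big[\prod_{j=0}^{n-1}S_j(0)\Big]\,e^{i(nL-t)(p^2-vp)}\,e^{iB_n(p)}\,M .
\end{equation}
The bracket has modulus one, and $|(nL-t)(p^2-vp)|\le9L\eps^2\le C$. Lemmas \ref{L1} and \ref{L2} bound the other two factors on every disc $|p|\le\lambda\eps$, uniformly in $\eps$, $N$, $x$ and $t$.

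For real $p$ the mean of $|\Psi|^2$ over a lattice period is conserved. It equals one, because $M\to1$ as $t\to-\infty$ by (\ref{Mbound}). For the same reason the packet (\ref{packet}) approaches $\psi_{\rm free}$, so by unitarity it is the solution $\psi$. Part (a) now follows from (\ref{width}).

For finite $N$ we also have $M\to1$ as $t\to+\infty$. The outgoing amplitude is
\[
A\prod_{j=0}^{N-1}S_j=e^{i\vartheta}\,e^{iNL(p^2-vp)}\,e^{iB_N}A ,
\]
and $B_N$ is real on $I$. Lemma \ref{L2} gives (b).
\end{proof}

The train thus suspends the free evolution for the time $NL$, during which a free packet would spread to a width of order $N/\eps$. The same train works for every packet in $I$. By linearity, a packet that is not confined to $I$ loses only its weight outside $I$.

\subsection{Sequence II: a flat band with two frequencies}

\begin{theorem}\label{T2}
Let $0<\eps\le\eps_0$ and $J=\mathbb Z$. Then $V$ satisfies $|V|\le5\eps$ and is quasiperiodic in time with the two frequencies $2\pi/L$ and $2\pi\gamma/L$. It has a flat band of radius $\eps$ on the whole time axis, and (\ref{width}) holds for all real $t$ with an absolute constant $C_0$.
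\end{theorem}

\begin{proof}
We use (\ref{u}) for all integers $n$, reading the bracket as $\prod_{n\le j<0}S_j(0)^{-1}$ when $n<0$. The bounds are unchanged. The normalization holds for finite trains and passes to the limit.

By construction $V(x,t+L;\theta)=V(x,t;\theta+\gamma)$. The function
\[
\mathcal V(x,\zeta_1,\zeta_2)=V(x,L\zeta_1;\zeta_2-\gamma\zeta_1)
\]
is therefore $1$-periodic in $\zeta_1$ and $\zeta_2$, and $V(x,t;\theta)=\mathcal V(x,t/L,\theta+\gamma t/L)$. We must show that $\mathcal V$ is continuous.

The $x$ and $t$ derivatives of $V$ are uniformly bounded, and the limit in Lemma \ref{L1} is uniform in $\theta$. It suffices to prove continuity in $\theta$ for a finite train. This is clear except where some $\theta_j$ passes through zero. There $s_j\to0$ from both sides, while the other $z_l$ stay away from $z_j$ by (\ref{sep}). Hence $d_j\to0$ and $\chi_{lj}\to1$, and the entries of $E$ and $W$ that involve $j$ tend to zero. The inverse of $D+E$ stays bounded, so $V$ tends to the potential with pulse $j$ omitted.
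\end{proof}

A Galilean boost brings the packets to rest and keeps the potential periodic in space. The sum of three such potentials along orthogonal axes holds a packet in three dimensions without any waveguide, since the equation then separates.

\subsection{Minimal lattice depth}

The depth in Theorems \ref{T1} and \ref{T2} is optimal up to a constant factor, whatever the time dependence of the lattice. The proof adapts the complex quasimomentum method of Thomas \cite{Thomas}.

\begin{theorem}\label{T3}
There is an absolute constant $c>0$ with the following property. If a bounded continuous potential as in Eq.~(\ref{SE}) has a flat band of radius $\eps\le1/4$ on $t\ge0$, then $\sup|V|\ge c\eps$.
\end{theorem}

\begin{proof}
Suppose that $V_0=\sup|V|<c\eps$, with $c$ small. The Fourier coefficients of $u$ obey
\[
i\dot u_k=\mathcal E_ku_k+(Vu)_k,\qquad\mathcal E_k=(k+p)^2-vp .
\]
Let $n$ be an integer nearest to $v/2$, and let $b=\mathrm{Im}\,p>\eps/4$.

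We first construct a row vector $\ell(t,p)$, with $\ell_n=1$, such that
\begin{equation}\label{ell}
i\frac{d}{dt}(\ell u)=(\mathcal E_n+\mu)\,\ell u,\qquad\mu=(\ell V)_n .
\end{equation}
This holds if $i\dot\ell_k+(\mathcal E_k-\mathcal E_n)\ell_k=\mu\ell_k-(\ell V)_k$ for all $k\ne n$. We have $\mathrm{Im}(\mathcal E_k-\mathcal E_n)=2b(k-n)$. Integrating from $t=0$ for $k>n$ and from $t=\infty$ for $k<n$ inverts the left side on bounded, square summable vector functions, with norm at most $1/b$. For small $c$ the contraction principle gives a solution with $\sum_{k\ne n}|\ell_k|^2\le1$ and $|\mu|\le2V_0$. It is analytic on the whole half plane $b>\eps/4$.

By (\ref{ell}), $\ell u(t)=\ell u(0)e^{-it\Omega_t}$ with $\Omega_t=\mathcal E_n+t^{-1}\int_0^t\mu\,dt'$. By Montel's theorem, $\Omega_{t_r}$ converges on the half plane to an analytic function $\Omega$ along some sequence $t_r\to\infty$. It is not constant, since $\Omega-\mathcal E_n$ is bounded.

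Let $\mathcal D=\{|p|<\eps,\ b>\eps/4\}$. Unless $\ell u(0)$ vanishes identically on $\mathcal D$, the boundedness of $u$ forces $\mathrm{Im}\,\Omega\le0$ there. The open mapping theorem then gives $\mathrm{Im}\,\Omega<0$. In either case $\ell u(t_r+\tau)\to0$ for every $p\in\mathcal D$ and every fixed $\tau$.

Fix $p\in\mathcal D$ and let $u^\perp=(u_k)_{k\ne n}$. For these components $|\mathrm{Im}\,\mathcal E_k|=b\,|2k-v+2\,\mathrm{Re}\,p|\ge b/2$. We integrate the decaying ones from $0$ and, using that $u$ is bounded, the growing ones from $\infty$. This gives
\[
\|u^\perp(t)\|\le e^{-bt/2}\|u(0)\|+V_0\int_0^\infty e^{-b|t-t'|/2}\|u(t')\|\,dt' .
\]
Moreover $\|u\|\le|\ell u|+2\|u^\perp\|$. By Fatou's lemma, the finite number $H=\sup_\tau\limsup_r\|u(t_r+\tau)\|$ satisfies $H\le(8V_0/b)H$. Hence $H=0$ if $c<1/32$.

Thus $u(t_r,p)\to0$ for $p\in\mathcal D$. A locally bounded sequence of analytic functions with values in a Hilbert space that converges on an open subset of a disc converges on the whole disc (Vitali's theorem \cite{Arendt}). It follows that $u(t_r,0)\to0$, which contradicts $\|u(t_r,0)\|=1$.
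\end{proof}

\section{Conclusion}\label{conclusion}

We have shown that dispersion management of matter waves can be made exact. A weak periodic potential keeps the width of every packet in a momentum interval bounded for all times, with all bands taken into account. The slow spreading found in \cite{Anker} is thus not a fundamental limit. A drive with two frequencies suffices, and the smallest depth that supports a flat band of radius $\eps$ is of order $\eps$.

The results concern the linear regime and a lattice parallel to the waveguide. They do not describe the nonlinear compression and splitting seen in \cite{Anker}. Exactness requires the corrections of order $\eps^2$ in (\ref{shape}), which include higher spatial harmonics, and we do not know whether a strictly sinusoidal lattice can achieve it. We have not evaluated $\eps_0$ or the sensitivity to errors in the pulses. The conjecture of \cite{BSS}, which concerns time periodic forcing of the Dirac equation, is a separate question.

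\end{document}
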